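\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Vir}{\mathrm{Vir}_{p,q}}
\newcommand{\tVir}{\widetilde{\mathrm{Vir}}_q}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\NO}[1]{\mathopen{:}#1\mathclose{:}}

\title{\bf The Kac determinant of the deformed Virasoro algebra\\
without screening operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Kac determinant formula for the deformed Virasoro
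algebra $\Vir$, for all values of the parameters and with the exact constant.
One triangular operator on the Fock space locates the possible zeros and bounds
their orders from above, and a count of degrees finishes the proof. No singular
vector is constructed, and neither screening operators nor Macdonald polynomials
are used. We also compute the center of the algebra in the limit $t=q/p\to\infty$
for $q$ a primitive $N$-th root of unity. Besides the $N$-th powers of the
nonzero modes, it has one further generator.
\end{abstract}

\section{Introduction}

The deformed Virasoro algebra $\Vir$ \cite{FR,SKAO} is a symmetry algebra of
integrable lattice models away from criticality \cite{LP} (see \cite{AKOS} for a
review). As in conformal field theory, the starting point of its representation
theory is the Kac determinant, which tells when a Verma module is reducible.
A product formula for it was conjectured by Shiraishi, Kubo, Awata and Odake
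\cite{SKAO} and proved by Bouwknegt and Pilch \cite[Theorem 3.3]{BP}. It has since
been extended to deformed $\mathcal W$-algebras \cite{BPW} and applied to the
five-dimensional AGT relation \cite{Ya}.

The proof in \cite{BP} bounds the orders of the zeros from below and then compares
degrees. The lower bound is the difficult step. It rests on the singular vectors
of \cite{SKAO}, which are multiple integrals of screening currents and are
identified with Macdonald polynomials. One also needs their descendants to be
linearly independent. The later proofs known to us, given for the closely related
Ding--Iohara--Miki algebra in \cite{Oh} and \cite[Appendix E]{FOS}, use screening
currents as well.

In this paper we prove the formula (Theorem \ref{main}) by bounding the orders
from \emph{above}, which requires no existence theorem and no linear independence.
We write down an operator $C$ on the Fock space whose image lies in the sum of the
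images of the negative modes $T_{-k}$. It is triangular, and its diagonal entry at
a partition $\la$ compares the Young diagram of $\la$ with the same diagram turned
through $180^\circ$. That entry can produce a zero of the determinant only if the
two diagrams agree, that is, if $\la$ is a rectangle $(s^r)$. At such a zero, the
quotient of the Fock space by the submodule generated by the vacuum has a single
generator, at level $rs$. Its dimension at level $n$ is therefore at most the
number of partitions of $n-rs$, which is the bound we need.

Several ingredients are borrowed. The free field realization is from
\cite{SKAO,FF}, and its use to factorize the determinant and to find the leading
term is from \cite{BP}. The operator $C$ is a combination of two bosonized
Macdonald operators. The expression of such an operator through the $T_n$ was
found in \cite{SKAO}. Its triangularity is well known \cite[Chapter VI]{Ma},
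\cite{CJ}, and we reprove it by partial fractions. The role of $C$ resembles that
of the Casimir operator in \cite{KK}. What we believe to be new is the choice of
the combination, the rectangle argument and the upper bound.

The other principal result of \cite{BP}, Theorem 4.18, concerns the limit
$t\to\infty$ with $q$ a primitive $N$-th root of unity, $N>2$. It states that the
center is generated by the $T_n^N$, $n\neq0$. We give a short proof that these
elements are central. It turns out that they do not generate the whole center, so
that statement needs a correction: one more generator is required, and one
suffices (Theorem \ref{center}).

Section 2 sets up the algebra and its free field realization. Section 3 proves the
determinant formula. Section 4, which is not needed for Section 3, treats the
center, and Section 5 contains some closing comments.

\section{The deformed Virasoro algebra}

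\subsection{Definition}

Let $p,q\in\CC^\times$, with $p$ not a root of $-1$, and put $t=q/p$ and
\[
\kappa_k=\frac{(1-q^k)(1-t^{-k})}{1+p^k},\qquad
f(x)=\sum_{l\ge0}f_lx^l=\exp\sum_{k\ge1}\kappa_k\frac{x^k}{k},\qquad
\zeta=-\frac{(1-q)(1-t^{-1})}{1-p}.
\]
The algebra $\Vir$ has generators $T_n$, $n\in\ZZ$, and relations
\begin{equation}\label{rel}
\sum_{l\ge0}f_l\,(T_{m-l}T_{n+l}-T_{n-l}T_{m+l})=\zeta\,(p^m-p^{-m})\,\delta_{m+n,0}.
\end{equation}
The right hand side is a Laurent polynomial in $p$ and $q$. Give $T_n$ degree $n$,
and let $J_k$ be the left ideal generated by the words of degree at least $k$.
To make sense of the infinite sums, each homogeneous component is completed with
respect to the $J_k$.

For a partition $\la=(\la_1\ge\dots\ge\la_\ell>0)$ we write $\ell(\la)=\ell$,
$T_{-\la}=T_{-\la_1}\cdots T_{-\la_\ell}$ and $T_\la=T_{\la_\ell}\cdots T_{\la_1}$.
Let $P(n)$ be the number of partitions of $n$. We will often use the following count:
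\begin{equation}\label{count}
\text{exactly $P(n-rs)$ partitions of $n$ have at least $s$ parts equal to $r$.}
\end{equation}
Sums and products over $rs\le n$ run over positive integers $r$ and $s$.

\begin{lemma}\label{order}
Modulo $J_k$, every word is a finite linear combination of the ordered words
$T_{-\la}T_0^jT_\mu$ with $|\mu|<k$.
\end{lemma}

\begin{proof}
A word $T_{n_1}\cdots T_{n_\ell}$ lies in $J_k$ if one of the sums
$\sigma_i=n_i+\dots+n_\ell$ is at least $k$. For $m>n$, relation \eqref{rel}
expresses $T_mT_n$ through a constant and products $T_{m'}T_{n'}$ of the same
degree with $n'>n$. Applied inside a word, it either shortens the word or raises
one $\sigma_i$ and fixes the others. Only finitely many of the resulting words
have all $\sigma_i<k$. Now use induction on $\ell$ and on $\sum_i(k-\sigma_i)$.
\end{proof}

\subsection{Modules}

Our modules are graded by a level, which is bounded below and which $T_n$ lowers
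by $n$. A vector $v$ is a highest weight vector of weight $h$ if $J_1v=0$ and
$T_0v=hv$. By Lemma \ref{order}, the submodule generated by $v$ is spanned by the
$T_{-\la}v$. For $\la,\mu\vdash n$ the same lemma gives
\[
T_\la T_{-\mu}\,v=G_{\la\mu}\,v,
\]
where $G_{\la\mu}$ is a universal polynomial in $h$, $p^{\pm1}$, $q^{\pm1}$ and the
$(1+p^k)^{-1}$. These are the entries of the Shapovalov form on the Verma module
$M(h)$. The Kac determinant at level $n$ is $G_n=\det(G_{\la\mu})_{\la,\mu\vdash n}$.

Since $G_n$ is such a polynomial, it suffices to compute it when $p$ and $q$ are
indeterminates. We assume this until the end of Section 3 and put $\KK=\QQ(p,q)$.

\subsection{The free field realization}

Let $u$ be another indeterminate. The Fock space is
$F=\KK[u^{\pm1}][\alpha_{-1},\alpha_{-2},\dots]=\bigoplus_{n\ge0}F_n$, where
$\alpha_{-k}$ has level $k$. The monomials
$\alpha_{-\la}=\prod_i\alpha_{-\la_i}$ form a basis. For $k>0$ put
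$\alpha_k=k\kappa_k\,\partial/\partial\alpha_{-k}$, and define
\begin{gather*}
A(z)=\exp\sum_{k\ge1}\frac{\alpha_{-k}}{k}z^k,\qquad
B(z)=\exp\Bigl(-\sum_{k\ge1}\frac{\alpha_k}{k}z^{-k}\Bigr),\\
\La^+(z)=A(z)B(z),\qquad \La^-(z)=A(z/p)^{-1}B(z/p)^{-1}.
\end{gather*}
The basic commutation rule is
\begin{equation}\label{BA}
B(z)A(w)=f(w/z)^{-1}A(w)B(z).
\end{equation}

\begin{theorem}[\cite{SKAO,FF}]\label{free}
The formula $T(z)=\sum_nT_nz^{-n}=u\La^+(z)+u^{-1}\La^-(z)$ makes $F$ a
$\Vir$-module, in which $1$ is a highest weight vector of weight $h=u+u^{-1}$.
\end{theorem}

\begin{proof}
We recall the standard check. Put $x=w/z$, $\delta(x)=\sum_{n\in\ZZ}x^n$ and
\[
S(x)=f(x)f(px)=\frac{(1-qx)(1-x/t)}{(1-x)(1-px)}=1-\frac{\zeta}{1-x}+\frac{\zeta}{1-px}.
\]
By \eqref{BA}, $f(x)T(z)T(w)$ equals
$S(x)\NO{\La^-(z)\La^+(w)}+S(x/p)\NO{\La^+(z)\La^-(w)}$ plus terms symmetric in
$z$ and $w$. Expanding each $S$ in powers of its argument, we have
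$S(x)-S(1/px)=\zeta(\delta(px)-\delta(x))$. Also $\NO{\La^+(z)\La^-(pz)}=1$. Hence
\[
f(x)T(z)T(w)-f(1/x)T(w)T(z)=\zeta\bigl(\delta(px)-\delta(x/p)\bigr),
\]
which is \eqref{rel}.
\end{proof}

We need one elementary fact about products of series. Let $\succ$ be the dominance
order on partitions. Let $X(w)=1+\sum_{k\ge1}X_kw^k$, where $X_k$ is a polynomial of
level $k$ in which $\alpha_{-k}$ has a scalar coefficient $a_k\ne0$. Put
$X_\la=\prod_iX_{\la_i}$.

\begin{lemma}\label{tri}
(i) The $X_\la$, $\la\vdash n$, form a basis of $F_n$, whose determinant with respect
to the monomial basis is $\prod_{rs\le n}a_r^{P(n-rs)}$.

(ii) Let $\ell=\ell(\la)$, let $y_1,\dots,y_\ell$ be scalars, and let $\phi$ be a power
series in the ratios $w_{i+1}/w_i$ with constant term $\phi_0$. The coefficient of
$w^\la$ in $\phi\prod_{i=1}^\ell X(y_iw_i)$ is $\phi_0\,y^\la X_\la$ plus a combination
of the $X_\mu$ with $\mu\succ\la$.
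\end{lemma}

\begin{proof}
(i) $X_\la$ is $(\prod_ia_{\la_i})\alpha_{-\la}$ plus monomials with more factors.
Now use \eqref{count}.
(ii) A nonconstant monomial of $\phi$ contributes a multiple of
$X_{\nu_1}\cdots X_{\nu_\ell}$, where the partial sums of $\nu$ are at least those of
$\la$ and one of them is larger. Sorting $\nu$ into decreasing order does not decrease
its partial sums.
\end{proof}

\section{The Kac determinant}

Let $\Pi_n(u)$ be the determinant of the vectors $T_{-\la}1$, $\la\vdash n$, with
respect to the monomial basis of $F_n$. We will compute $\Pi_n$ and deduce $G_n$ from
it. Put $R=\QQ(p)[q^{\pm1}]$, a principal ideal domain with fraction field $\KK$.
By \eqref{count},
\[
L:=\sum_{\la\vdash n}\ell(\la)=\sum_{rs\le n}P(n-rs).
\]

\begin{lemma}\label{degree}
$u^L\Pi_n(u)$ is a polynomial in $u^2$ of degree $L$ with coefficients in $R$. Its
leading coefficient is $\prod_{rs\le n}r^{-P(n-rs)}$, and its constant term is nonzero.
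\end{lemma}

\begin{proof}
Since $\kappa_k\in R$, the vector $u^{\ell(\la)}T_{-\la}1$ is a polynomial in $u^2$
over $R$, of degree at most $\ell=\ell(\la)$. By \eqref{BA}, its top coefficient is
the coefficient of $w^\la$ in
\[
\La^+(w_1)\cdots\La^+(w_\ell)\,1=\prod_{i<j}f(w_j/w_i)^{-1}\prod_iA(w_i).
\]
Its constant term is given by the same expression with $A(w/p)^{-1}$ in place of
$A(w)$. Apply Lemma \ref{tri}, with $a_k=1/k$ and $a_k=-p^{-k}/k$ respectively.
\end{proof}

We now introduce the operator on which the proof turns. With $[z^0]$ denoting the
constant term, let
\[
C=[z^0]\;T(z)\bigl(B(z/p)-B(z)^{-1}\bigr).
\]
It preserves the level. The series in parentheses contains only negative powers
of $z$, so
\begin{equation}\label{image}
CF_k\subset\sum_{j\ge1}T_{-j}F_{k-j}.
\end{equation}
For a nonempty partition $\la$, summing over the boxes $(i,j)$ with $j\le\la_i$, put
\[
\chi_\la=\sum_{(i,j)\in\la}t^{1-i}q^{j-1},\qquad
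\bar\chi_\la=\sum_{(i,j)\in\la}t^{i-1}q^{1-j},\qquad
x_\la=\frac{\bar\chi_\la}{p\,\chi_\la}\in\KK.
\]

\begin{lemma}\label{casimir}
For $k\ge1$, the determinant of $C$ on $F_k$ is a unit of $\KK[u^{\pm1}]$ times
$\prod_{\la\vdash k}(u^2-x_\la)$.
\end{lemma}

\begin{proof}
Put $E(z)=B(z)B(z/p)$. Substituting the formula for $T(z)$ gives
\[
C=u(D-1)-u^{-1}(\bar D-1),\qquad
D=[z^0]\,A(z)E(z),\qquad \bar D=[z^0]\,A(z/q)^{-1}E(z/t)^{-1},
\]
where in $\bar D$ we have replaced $z$ by $z/t$. Let
\[
H(w)=\sum_{k\ge0}H_kw^k=\exp\sum_{k\ge1}\frac{\alpha_{-k}\,w^k}{k\,(q^k-1)}.
\]
The operator $E(z)$ is the substitution
$\alpha_{-k}\mapsto\alpha_{-k}-(1-q^k)(1-t^{-k})z^{-k}$. Therefore
\begin{align*}
A(z)&=\frac{H(qz)}{H(z)}, & E(z)H(w)&=\frac{1-w/tz}{1-w/z}\,H(w),\\
A(z/q)^{-1}&=\frac{H(z/q)}{H(z)}, & E(z/t)^{-1}H(w)&=\frac{1-tw/z}{1-w/z}\,H(w).
\end{align*}
So the matrix of $\bar D$ in the basis $H_\la$ is obtained from that of $D$ by
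inverting $q$ and $t$. To find the latter, use the partial fraction expansion
\[
\prod_{i=1}^\ell\frac{1-w_i/tz}{1-w_i/z}=t^{-\ell}+\sum_{i=1}^\ell\frac{c_i}{1-w_i/z},
\qquad c_i=(1-t^{-1})\prod_{j\ne i}\frac{w_i-w_j/t}{w_i-w_j}.
\]
Since $[z^0]\,\Phi(z)/(1-w/z)=\Phi(w)$ for any power series $\Phi$, we obtain
\[
D\prod_iH(w_i)=t^{-\ell}\prod_iH(w_i)+\sum_ic_i\,H(qw_i)\prod_{j\ne i}H(w_j).
\]
As a power series in the $w_{j+1}/w_j$, the function $c_i$ has constant term
$(1-t^{-1})t^{1-i}$. By Lemma \ref{tri}, $D$ is triangular in the basis $H_\la$, with
diagonal entries
\[
t^{-\ell}+(1-t^{-1})\sum_{i=1}^\ell t^{1-i}q^{\la_i}=1-(1-q)(1-t^{-1})\chi_\la .
\]
As $(1-q^{-1})(1-t)=p^{-1}(1-q)(1-t^{-1})$, it follows that $C$ is triangular with
diagonal entries $-(1-q)(1-t^{-1})\chi_\la\,u^{-1}(u^2-x_\la)$.
\end{proof}

\begin{lemma}\label{rectangle}
If $x_\la\in R$, then $\la$ is a rectangle $(s^r)$ and $x_\la=t^rq^{-s}$.
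\end{lemma}

\begin{proof}
Let $r=\ell(\la)$ and $s=\la_1$. Regard $\chi_\la$ and $\bar\chi_\la$ as Laurent
polynomials in $q$ over $\QQ(p)$, so that $t=q/p$ has degree one. The highest and
lowest terms of $\chi_\la$ are $q^{s-1}$ and $t^{1-r}$. Those of $\bar\chi_\la$ are
$t^{r-1}$ and $q^{1-s}$. In both cases the degrees differ by $r+s-2$. So if the
quotient lies in $R$ it has a single term, and
$\bar\chi_\la=t^{r-1}q^{1-s}\chi_\la$. Since $1$ occurs in $\bar\chi_\la$, the monomial
$t^{1-r}q^{s-1}$ occurs in $\chi_\la$. Thus $\la$ contains the box $(r,s)$.
\end{proof}

\begin{theorem}\label{Pi}
$\displaystyle\Pi_n(u)=\prod_{rs\le n}\Bigl(\frac{u-t^rq^{-s}u^{-1}}{r}\Bigr)^{P(n-rs)}$.
\end{theorem}

\begin{proof}
Let $u_0\neq0$ be a zero of $\Pi_n$ in the algebraic closure $\overline\KK$. We claim
that $u_0^2=t^rq^{-s}$ for some $r,s\ge1$ with $rs\le n$, and that the order of the zero
is at most $P(n-rs)$.

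Extend scalars in $F$ to the local ring $\cO$ of $\overline\KK[u]$ at $u_0$. Let
$M\subset F$ be the $\cO$-span of the $T_{-\la}1$, which is a $\Vir$-submodule, and let
$Q=F/M$. The cokernel of a square matrix over $\cO$ has dimension over $\overline\KK$
equal to the order of vanishing of the determinant. In particular $\dim Q_n$ is the
order of $\Pi_n$ at $u_0$.

Let $d$ be the lowest level with $Q_d\ne0$, so that $1\le d\le n$. By \eqref{image} we
have $CF_d\subset M_d$, so $Q_d$ is a quotient of $F_d/CF_d$. By Lemma \ref{casimir},
$u_0^2=x_\la$ for some $\la\vdash d$. Thus $u_0^2$ lies in $\KK$. It is integral over $R$
by Lemma \ref{degree}, so it lies in $R$. Lemma \ref{rectangle} now shows that
$\la=(s^r)$, $d=rs$ and $u_0^2=t^rq^{-s}$. It also shows that $u_0^2\neq x_\mu$ for every
other nonempty partition $\mu$, of any size.

Lemma \ref{casimir} then has two consequences. First, the determinant of $C$ on $F_d$
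has a simple zero at $u_0$, so $Q_d$ is one-dimensional. It is spanned by a highest
weight vector $v$, since $d$ is the lowest level of $Q$. Second, $C$ is invertible on
$F_k$ for $k>d$, so \eqref{image} gives $Q_k=\sum_{j\ge1}T_{-j}Q_{k-j}$. Hence $v$
generates $Q$, and $Q_n$ is spanned by the $T_{-\mu}v$ with $\mu\vdash n-rs$. This proves
the claim.

By the claim and Lemma \ref{degree}, $u^L\Pi_n(u)$ divides
$\prod_{rs\le n}(u^2-t^rq^{-s})^{P(n-rs)}$. Both polynomials have degree $2L$, and
Lemma \ref{degree} gives the leading coefficient.
\end{proof}

The determinant formula follows at once. Put $h_{r,s}=t^{r/2}q^{-s/2}+t^{-r/2}q^{s/2}$.

\begin{theorem}\label{main}
For all $h\in\CC$ and $p,q\in\CC^\times$, with $p$ not a root of $-1$, the Kac
determinant of $M(h)$ at level $n$ is
\[
G_n=(-1)^L\prod_{rs\le n}
\Bigl((h^2-h_{r,s}^2)\,\frac{(1-q^r)(1-t^{-r})}{1+p^r}\Bigr)^{P(n-rs)}.
\]
\end{theorem}

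\begin{proof}
As explained in Section 2.2, we may take $p$, $q$ and $u$ to be indeterminates and
$h=u+u^{-1}$. Give $F$ the symmetric bilinear form with $(1,1)=1$ for which the adjoint
of $\alpha_{-k}$ is $p^k\alpha_k$. The monomials are orthogonal, and by \eqref{count} the
determinant of the form on $F_n$ is
\[
g_n=\prod_{rs\le n}(rs\,p^r\kappa_r)^{P(n-rs)}.
\]
The adjoint of $\La^\pm(z)$ is $\La^\mp(1/z)$, so the adjoint of $T_k$ is $T_{-k}$ with $u$
replaced by $u^{-1}$. Since $G_{\la\mu}=(1,T_\la T_{-\mu}1)$, we get
$G_n=\Pi_n(u^{-1})\,g_n\,\Pi_n(u)$. For $x=t^rq^{-s}$ we have
$(u-xu^{-1})(u^{-1}-xu)=x\,(h_{r,s}^2-h^2)$. Theorem \ref{Pi} therefore gives
\[
G_n=\prod_{rs\le n}\Bigl(\frac sr\,q^{r-s}\,\kappa_r\,(h_{r,s}^2-h^2)\Bigr)^{P(n-rs)}.
\]
The factors $(s/r)\,q^{r-s}$ cancel under $r\leftrightarrow s$.
\end{proof}

\begin{remark}
Theorem \ref{main} is Theorem 3.3 of \cite{BP}, with the constant left open there
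identified as $(-1)^L$. Theorem \ref{Pi} is the counterpart of Corollary 3.4 there.
\end{remark}

\section{The center at roots of unity}

\subsection{The limit $t\to\infty$}

Fix $q\in\CC^\times$ and write $[a,b]_q=ab-qba$. As $t\to\infty$, the rescaled modes
$p^{|n|/2}T_n$ generate an algebra $\tVir$ \cite{AKOS,BP}. We denote its generators again
by $T_n$. Its defining relations are, for $m>n$,
\begin{equation}\label{trel}
[T_m,T_n]_q=\begin{cases}U_{m,n}&mn>0,\\ V_{m,n}&mn<0,\\ U_{m,n}+V_{m,n}&mn=0,\end{cases}
\end{equation}
where
\[
U_{m,n}=(q-1)\sum_{l=1}^{m-n-1}T_{m-l}T_{n+l},\qquad
V_{m,n}=(q-q^{-1})\sum_{l\ge1}q^lT_{n-l}T_{m+l}+(1-q)\delta_{m+n,0}.
\]
We complete $\tVir$ as in Section 2.1. Lemma \ref{order} holds with the same proof.
The mode $T_0$ never occurs on the right hand side of \eqref{trel}. Hence the closed
subalgebra $\cA$ generated by the nonzero modes is topologically spanned by the
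$T_{-\la}T_\mu$.

Let $\cH$ be the Heisenberg algebra with generators $\beta_n$, $n\ne0$, and relations
$[\beta_m,\beta_n]=m(1-q^{|m|})\delta_{m+n,0}$, completed in the same way. Its homogeneous
elements are series in the monomials $\beta_{-\la}\beta_\mu$, and $J_k$ consists of the
series with $|\mu|\ge k$. In this section $\La^\pm$ denote Jing's vertex operators
\cite{Ji},
\[
\La^\pm(z)=\sum_n\La^\pm_nz^{-n}
=\exp\Bigl(\mp\sum_{k\ge1}\frac{\beta_{-k}}{k}z^k\Bigr)
\exp\Bigl(\pm\sum_{k\ge1}\frac{\beta_k}{k}z^{-k}\Bigr).
\]
Normal ordering produces the factor $(1-w/z)/(1-qw/z)$ in $\La^\pm(z)\La^\pm(w)$, and
its inverse in $\La^\pm(z)\La^\mp(w)$. So $(z-qw)\La^\pm(z)\La^\pm(w)$ is antisymmetric
in $z$ and $w$, and
\[
\La^+(z)\La^-(w)=\frac{q-z/w}{1-qz/w}\,\La^-(w)\La^+(z)+(1-q)\,\delta(w/z).
\]
The antisymmetry says that $[\La^\pm_m,\La^\pm_n]_q=-[\La^\pm_{n+1},\La^\pm_{m-1}]_q$.
Thus, for all $m,n\in\ZZ$ and $k\ge1$,
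\begin{gather}
\sum_{j=1}^k\,[\La^\pm_{n+j},\La^\pm_{n+k-j}]_q=0,\label{same}\\
[\La^+_m,\La^-_n]_q=(q-q^{-1})\sum_{l\ge1}q^l\La^-_{n-l}\La^+_{m+l}+(1-q)\delta_{m+n,0}.
\label{mixed}
\end{gather}
These two identities reproduce the terms $U$ and $V$ in \eqref{trel}. So for every
$u\in\CC^\times$ we have the homomorphism $\pi_u:\tVir\to\cH$ of \cite{AKOS}, given by
\[
T_n\mapsto u\La^+_n,\qquad T_{-n}\mapsto u^{-1}\La^-_{-n}\quad(n>0),\qquad
T_0\mapsto u\La^+_0+u^{-1}\La^-_0 .
\]

\begin{lemma}\label{pbw}
Every homogeneous element of $\tVir$ is uniquely a series
$\sum T_{-\la}\,c_{\la\mu}(T_0)\,T_\mu$ with polynomials $c_{\la\mu}$, and it lies in
$J_k$ exactly when only terms with $|\mu|\ge k$ occur. The $\pi_u$ have no common kernel,
and each of them restricts to a filtered isomorphism $\cA\to\cH$.
\end{lemma}

\begin{proof}
Modulo $J_1$, the product $\La^-_{-\la}$ is a polynomial $Y_\la$ in the creation
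operators. By Lemma \ref{tri}, applied as in Lemma \ref{degree}, the $Y_\la$ form a basis
of these polynomials. The anti-involution $\beta_k^*=\beta_{-k}$ exchanges $\La^-_{-n}$
and $\La^+_n$, so
\[
\pi_u\bigl(T_{-\la}\,c(T_0)\,T_\mu\bigr)\equiv
u^{\ell(\mu)-\ell(\la)}\,c(u+u^{-1})\,Y_\la Y_\mu^*\pmod{J_{|\mu|+1}}.
\]
The $Y_\la Y_\mu^*$ with $|\mu|=k$ form a basis of $J_k/J_{k+1}$ in $\cH$. The series
exist by Lemma \ref{order}, and the other assertions follow by looking at the terms
with the smallest $|\mu|$.
\end{proof}

\begin{lemma}\label{hhat}
$\tVir$ has a central element $\hat h$ of degree zero with $\hat h\equiv T_0\pmod{J_1}$.
Moreover $T_0\in\cA+\cA\hat h$.
\end{lemma}

\begin{proof}
Let $e_u\in\cA$ be the element with $\pi_u(e_u)=\pi_u(T_0)$, so that
$e_u\equiv u+u^{-1}\pmod{J_1}$. Since $\pi_u$ is injective on $\cA$, the relations
\eqref{trel} with $mn=0$ hold with $e_u$ in place of $T_0$. Put $e=e_{\sqrt{-1}}$ and
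$K=(e_1-e)/2$. Then both $X=K$ and $X=T_0-e$ satisfy
\[
XT_{-m}=q\,T_{-m}X,\qquad T_mX=q\,XT_m\qquad(m>0).
\]
As $K\equiv1\pmod{J_1}$, we have
$KT_{-\la}T_\mu\equiv q^{\ell(\la)}T_{-\la}T_\mu\pmod{J_{|\mu|+1}}$. So left multiplication
by $K$ is bijective on $\cA$, and $K$ is invertible. The element $\hat h=K^{-1}(T_0-e)$
commutes with the nonzero modes, hence with $\cA$, hence with $T_0=e+K\hat h$. Finally,
$e\equiv0$ and $K\equiv1$ give $\hat h\equiv T_0$.
\end{proof}

\subsection{The center}

From now on $q$ is a primitive $N$-th root of unity, $N\ge2$. In \cite{BP} the next lemma
is derived from Hall--Littlewood polynomials (cf.\ \cite{LLT}). Our proof takes the sums
of modes introduced in \cite[Appendix C]{BP} and observes that they $q$-commute.

\begin{lemma}\label{power}
The elements $(\La^\pm_m)^N$, $m\in\ZZ$, are central in $\cH$.
\end{lemma}

\begin{proof}
Write $\La$ for $\La^\pm$. For $\epsilon=\pm1$ put
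$x_m=\sum_{k\ge0}\La_{m+\epsilon k}z^k$ and $y=x_m-\La_m=z\,x_{m+\epsilon}$. Then
\eqref{same} says that $yx_m=q^\epsilon x_my$. By the $q$-binomial theorem,
\[
(x_m+cy)^N=x_m^N+c^Ny^N\qquad(c\in\CC).
\]
Setting $c=-1$ gives $x_m^N=\La_m^N-(-z)^Nx_{m+\epsilon}^N$. By iteration, $x_m^N$ and $y^N$
are series in $z^N$. Differentiating at $c=-1$ gives
$\sum_{i=0}^{N-1}\La_m^i\,y\,\La_m^{N-1-i}=N(-1)^{N-1}y^N$. Hence
\[
\sum_{i=0}^{N-1}\La_m^i\,\La_{m+k}\,\La_m^{N-1-i}=0\qquad\text{for all }k\notin N\ZZ.
\]
Since $[\beta_k,\La_m]=\mp(1-q^{|k|})\La_{m+k}$, it follows that $[\beta_k,\La_m^N]=0$ for
every $k$.
\end{proof}

\begin{theorem}\label{center}
The center of $\tVir$ is topologically generated by the elements $T_n^N$, $n\ne0$,
together with $\hat h$. The generator $\hat h$ cannot be omitted.
\end{theorem}

\begin{proof}
Identify $\cA$ with $\cH$ by $\pi_1$. By Lemma \ref{power}, $T_n^N$ commutes with $\cA$,
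and so with $T_0\in\cA+\cA\hat h$. By Lemmas \ref{pbw} and \ref{hhat}, every homogeneous
element is uniquely a series $\sum_ja_j\hat h^j$ with $a_j\in\cA$ tending to zero. It is
central exactly when every $a_j$ is central in $\cA$.

The center of $\cA=\cH$ consists of the series in those $\beta_{-\la}\beta_\mu$ for which
all parts of $\la$ and $\mu$ are divisible by $N$. For given $|\la|$ and $|\mu|$,
conjugation of partitions matches these pairs with the pairs in which all multiplicities
are divisible by $N$. For the latter, the $T_{-\la}T_\mu$ are products of the $T_n^N$, and
they are linearly independent modulo $J_{|\mu|+1}$. By dimension, they span each graded
piece of the center of $\cA$ for the filtration $J_k$. So they span that center
topologically.

Finally, the $T_n^N$ lie in $\cA$, whereas $\hat h\equiv T_0\pmod{J_1}$ does not.
\end{proof}

\begin{remark}
The need for an extra generator is not caused by allowing infinite series. For $N=3$, put
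$W=(1-q)^2+qT_1T_{-1}-T_{-1}T_1$ and, with $\{\,,\}$ the anticommutator,
\[
Z=T_0^3-\{T_0,W\}
-q\Bigl((1-q)^2T_0+q\{T_0,T_1T_{-1}\}-T_1T_0T_{-1}-qT_{-1}T_0T_1\Bigr).
\]
Apply $\pi_u$, so that $T_0=a+b$ with $a=u\La^+_0$ and $b=u^{-1}\La^-_0$. By \eqref{mixed}
and \eqref{same},
\[
ab-qba=W,\qquad T_1a=q\,aT_1,\qquad bT_{-1}=q\,T_{-1}b.
\]
The first relation gives $T_0^3=a^3+b^3+\{T_0,W\}+q(Wa+bW)$. The other two show that
$Wa+bW$ is the expression in large parentheses. Thus $\pi_u(Z)=a^3+b^3$ for all $u$, and
$Z$ is central by Lemmas \ref{power} and \ref{pbw}. On a highest weight vector it acts by
$u^3+u^{-3}=h^3-3h$. A degree zero element generated by the $T_n^3$, $n\neq0$, acts there
by a scalar independent of $h$. So the finite expression $Z$ is already a counterexample to
the generation statement of \cite[Theorem 4.18]{BP}.
\end{remark}

\section{Discussion}

In the proof of Theorem \ref{main}, the reducibility of $M(h_{r,s})$ is a consequence and
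not an input. The price is that we obtain no formula for the singular vectors, for which
\cite{SKAO} remains the source. The argument also uses the deformation in an essential
way. Because $q$ and $t$ are independent, the eigenvalue $\chi_\la$ determines the whole
diagram $\la$, and this is what lets Lemma \ref{rectangle} single out one partition for
each zero. We have not examined whether a similar operator gives the determinants of the
deformed $\mathcal W$-algebras of higher rank.

\end{document}
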